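\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\inv{inv}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\val{val}
\DeclareMathOperator\Fl{Fl}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand\thealphatheorem{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title{Affine Lusztig varieties of arbitrary elements in general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

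\begin{document}
\maketitle

\begin{abstract}
We determine which Iwahori double cosets meet a given conjugacy class of $\GL_n$ over a complete discretely valued field. The class need not be regular or semisimple, and the residue field is arbitrary. If the residue field is algebraically closed, two classes meet the same double cosets if and only if their invariant factors have the same Newton polygons. In residue characteristic zero, we also compute the dimensions of the corresponding affine Lusztig varieties modulo the centralizer. For $\GL_n$, this extends He's results on regular semisimple elements to all elements.
\end{abstract}

Let $G$ be a reductive group over a complete discretely valued field $F$, with Iwahori subgroup $I$ and Iwahori-Weyl group $\widetilde W$. The intersection of the conjugacy class of $\gamma\in G(F)$ with a double coset $IwI$ is described by the \emph{affine Lusztig variety} \cite{Lus15}
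\[
Y_w(\gamma):=\{g\in G(F)/I\mid g^{-1}\gamma g\in IwI\}.
\]
For $w=1$, this is a group version of the affine Springer fibres of Kazhdan-Lusztig \cite{KL88}. The first question about $Y_w(\gamma)$ is whether it is empty. Over a local field, this amounts to asking whether the orbital integral at $\gamma$ of the characteristic function of $IwI$ vanishes.

Much is known if $\gamma$ is regular semisimple and the residue field is algebraically closed. In the affine Grassmannian, Kottwitz-Viehmann \cite{KV12} show that nonemptiness is governed by Mazur's inequality, and dimensions are computed by Bouthier \cite{Bou15} and Chi \cite{Chi22}. At Iwahori level, He \cite{He25} compares $Y_w(\gamma)$ with the affine Deligne-Lusztig variety $X_w(b)$, where $b$ has the same Newton and Kottwitz points as $\gamma$. Under mild assumptions on $F$, one is nonempty if and only if the other is, and the difference of their dimensions is independent of $w$.

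This comparison fails for singular elements, as one sees already for $\gamma=1$. They pose the affine version of the problem of intersecting conjugacy classes with Bruhat cells, which was studied by Ellers-Gordeev \cite{EG04}, Chan-Lu-To \cite{CLT10} and Lusztig \cite{Lus11}. In this paper, we solve the nonemptiness problem for all elements of $G=\GL_n$. The Newton point has to be replaced by the following finer invariant. We write $d_\lambda$ for the denominator of $\lambda\in\mathbb Q$.

\begin{definition*}
A \emph{type} is a family $\kappa=(\kappa_\lambda)_{\lambda\in\mathbb Q}$ of partitions with $\sum d_\lambda|\kappa_\lambda|=n$. We write $\kappa\leq\kappa'$ if for every $\lambda$, the partitions $\kappa_\lambda,\kappa'_\lambda$ have the same size and $\kappa_\lambda\leq\kappa'_\lambda$ in the dominance order.

Let $f_1,f_2,\dotsc\in F[T]$ be the invariant factors of $\gamma\in\GL_n(F)$, so that $f_{j+1}\mid f_j$. The type $\pi(\gamma)$ is given by
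\[
\pi(\gamma)_{\lambda,j}:=\frac1{d_\lambda}\#\{\text{roots of $f_j$ of valuation $\lambda$, counted with multiplicity}\}.
\]
\end{definition*}

Types also parametrize the conjugacy classes of $\widetilde W$. Thus every $w\in\widetilde W$ has \emph{class polynomials} $f_{w,\kappa}$. They are computed by an explicit recursion in $\widetilde W$, recalled in Theorem~\ref{thm:HN}.

\begin{alphatheorem}\label{thm:A}
Assume that the residue field of $F$ is algebraically closed, and let $\gamma,\gamma'\in\GL_n(F)$.
\begin{enumerate}[(a)]
\item We have $Y_w(\gamma)\neq\emptyset$ if and only if $f_{w,\kappa}\neq0$ for some $\kappa\leq\pi(\gamma)$.
\item We have $\pi(\gamma)\leq\pi(\gamma')$ if and only if every Iwahori double coset meeting the class of $\gamma$ also meets the class of $\gamma'$.
\end{enumerate}
\end{alphatheorem}

So the Newton polygons of the invariant factors form a complete invariant of the nonemptiness pattern. The characteristic of $F$, the ramification of the eigenvalues and the valuations of their nonzero differences play no further role.

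Over other residue fields, there are additional rationality constraints, even for regular semisimple elements. In Definition~\ref{def:res}, we use Ore's residual polynomials to attach to $\gamma$ explicit modules $R_\lambda(\gamma)$ over $k[Z]$, where $k$ is the residue field.

\begin{alphatheorem}\label{thm:B}
Let $k$ be arbitrary and $\gamma\in\GL_n(F)$. Then $Y_w(\gamma)\neq\emptyset$ if and only if there is a type $\kappa$ with $f_{w,\kappa}\neq0$ such that every $R_\lambda(\gamma)$ has a filtration whose successive quotients are cyclic modules of dimensions $\kappa_{\lambda,1},\kappa_{\lambda,2},\dotsc$.
\end{alphatheorem}

For singular $\gamma$, the variety $Y_w(\gamma)$ is usually infinite-dimensional. We therefore consider its dimension modulo the centralizer, denoted $\dim_\gamma$. It counts moduli minus automorphisms, see Definition~\ref{def:dim}. Let $\nu(\gamma)$ be the Newton point of $\gamma$, let $2\rho$ be the sum of the positive roots, and let $\ell(\kappa)$ be the minimal length in the conjugacy class $\kappa$.

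\begin{alphatheorem}\label{thm:C}
Let $F=k(\!(\varepsilon)\!)$ with $k$ algebraically closed of characteristic $0$. For every $\gamma\in\GL_n(F)$, there is an integer $C_\gamma$ such that whenever $Y_w(\gamma)\neq\emptyset$,
\[
\dim_\gamma Y_w(\gamma)=C_\gamma+\max_{\substack{\kappa\leq\pi(\gamma)\\ f_{w,\kappa}\neq0}}\frac12\bigl(\ell(w)+\ell(\kappa)+\deg f_{w,\kappa}\bigr)-\langle\nu(\gamma),2\rho\rangle.
\]
Here, $C_\gamma=\dim_\gamma Y_x(\gamma)$ for any straight $x\in\widetilde W$ with Newton point $\nu(\gamma)$.
\end{alphatheorem}

For regular $\gamma$, the maximum runs over all classes with Newton point $\nu(\gamma)$. The right-hand side is then $C_\gamma+\dim X_w(b)$ by \cite[Theorem~6.1]{He14}, in agreement with He's formula.

As in \cite{He25}, the proofs start with the reduction method of Deligne-Lusztig \cite{DL76} and G\"ortz-He \cite{GH10}, together with the work of He-Nie \cite{HN14} on elements of minimal length. This leads to the reductions of $\gamma$ on certain lattice chains. In Section~\ref{sec:res}, we show that one explicit reduction dominates all others, which gives Theorems~\ref{thm:A} and \ref{thm:B} in Section~\ref{sec:nonempty}. In Section~\ref{sec:dim}, a symplectic argument shows that the same reduction also determines the dimension. We do not treat groups other than $\GL_n$, nor dimensions in positive residue characteristic.

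\section{Notation and preliminaries}

Let $\mathcal O$ be the ring of integers of $F$, with uniformizer $\varepsilon$ and residue field $k$. We normalize the valuation by $\val(\varepsilon)=1$. Put $V=F^n$. Every $\gamma\in\GL(V)$ determines a slope decomposition $V=\bigoplus V_\lambda$, where $\gamma_\lambda:=\gamma|_{V_\lambda}$ has only eigenvalues of valuation $\lambda$.

We identify $\GL_n(F)/I$ with the set $\Fl(V)$ of lattice chains $y=(L_i)_{i\in\mathbb Z}$ such that $L_{i+1}\subset L_i$ has colength one and $L_{i+n}=\varepsilon L_i$. The group $\widetilde W$ consists of the bijections $w:\mathbb Z\to\mathbb Z$ with $w(i+n)=w(i)+n$. It is generated by the simple reflections $s_i=(i,i+1)$ and the length zero element $\tau:i\mapsto i+1$. We have $\inv(y,y')=w$ if there is a basis $e_1,\dotsc,e_n$, extended by $e_{i+n}=\varepsilon e_i$, such that
\[
L_i=\langle e_j\mid j\geq i\rangle,\qquad L'_i=\langle e_{w(j)}\mid j\geq i\rangle.
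\]
Then $Y_w(\gamma)=\{y\in\Fl(V)\mid\inv(y,\gamma y)=w\}$.

If $i$ lies in a cycle of $w$ of length $h$ modulo $n$, then $w^h(i)=i+an$ for some $a\in\mathbb Z$. We call $\lambda=a/h$ the \emph{slope} of $i$, and let this cycle contribute the part $h/d_\lambda$ to a partition $\kappa_\lambda$. This identifies the conjugacy classes of $\widetilde W$ with the types.

An element $x\in\widetilde W$ is \emph{straight} if $\ell(x^N)=N\ell(x)$ for all $N\geq1$. In this case, $\ell(x)=\langle\nu,2\rho\rangle$, where the Newton point $\nu$ is the decreasing list of the slopes of $1,\dotsc,n$. We write $w\to w'$ if $w'=\tau^{\pm1}w\tau^{\mp1}$, or if $w'=sws$ for a simple reflection $s$ and $\ell(w')\leq\ell(w)$.

\begin{theorem}[{He-Nie \cite{HN14}, see also \cite[Section~2]{He14}}]\label{thm:HN}\leavevmode
\begin{enumerate}[(a)]
\item For each $w\in\widetilde W$, there is a sequence $w\to\cdots\to ux$ with the following properties. The element $ux$ has minimal length in its conjugacy class, and $u$ lies in a finite standard parabolic subgroup $W_J$. The element $x$ is straight, has minimal length in $W_JxW_J$ and satisfies $xJx^{-1}=J$.
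\item Any two conjugate straight elements are connected by a sequence of steps $\to$.
\item There are unique polynomials $f_{w,\kappa}\in\mathbb Z_{\geq0}[t]$ with the following properties. They are unchanged by steps $\to$ preserving the length. If $\ell(sws)=\ell(w)-2$, then
\[
f_{w,\kappa}=tf_{sw,\kappa}+f_{sws,\kappa}.
\]
If $w$ has minimal length in its class, then $f_{w,\kappa}$ is $1$ for this class and $0$ for all others.
\end{enumerate}
\end{theorem}

\section{Residual modules}\label{sec:res}

\subsection{Cyclic filtrations}

Let $R$ be a $k[Z]$-module of finite dimension $m$ on which $Z$ is invertible. For a monic irreducible $P\in k[Z]$, let $e_P(R)$ be the partition describing the $P$-primary part of $R$. We write $R\preceq R'$ if for all $P$, the partitions $e_P(R),e_P(R')$ have the same size and $e_P(R)\leq e_P(R')$.

For a sequence $\mu=(\mu_1,\dotsc,\mu_r)$ of positive integers, we say that $R$ \emph{admits} $\mu$ if it has a filtration whose successive quotients are cyclic of dimensions $\mu_1,\dotsc,\mu_r$.

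\begin{lemma}\label{lem:cyclic}\leavevmode
\begin{enumerate}[(a)]
\item Whether $R$ admits $\mu$ is independent of the order of the $\mu_i$. If $R$ admits $\mu$ and $R\preceq R'$, then $R'$ admits $\mu$.
\item If $k$ is algebraically closed, then $R$ admits a partition $\mu$ of $m$ if and only if $\mu\leq\sum_Pe_P(R)$, the sum being taken componentwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Over a discrete valuation ring, a module of type $e$ has a submodule of type $e'$ with cyclic quotient if and only if $e/e'$ is a horizontal strip \cite{Kle68}. Hence it has a filtration with cyclic quotients of lengths $m_1,\dotsc,m_r\geq0$ if and only if there is a semistandard tableau of shape $e$ and content $(m_i)$. Equivalently, the decreasing rearrangement of $(m_i)$ is at most $e$.

By the primary decomposition, $R$ thus admits $\mu$ if and only if
\[
\mu=\sum_P\deg(P)\,m_P
\]
for vectors $m_P\in\mathbb Z_{\geq0}^r$ whose decreasing rearrangements are at most $e_P(R)$. This proves (a) and the necessity in (b).

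Conversely, suppose that $\mu\leq e:=\sum e_P(R)$. Then $\mu$ is a weight of the irreducible representation of $\GL_r(\mathbb C)$ of highest weight $e$. This representation embeds into the tensor product of those with highest weights $e_P(R)$, which provides the vectors $m_P$.
\end{proof}

For $v\in S_m$, let $\mathcal B_v(R)$ be the set of complete flags $\mathcal F$ in $R$ such that $(\mathcal F,Z\mathcal F)$ has relative position $v$. If $k$ is algebraically closed, put
\[
n(R):=\sum_P\sum_j(j-1)e_P(R)_j=\tfrac12\bigl(\dim\End_{k[Z]}(R)-m\bigr).
\]

\begin{lemma}\label{lem:finite}
Let $v\in S_m$ be a product of distinct simple reflections, with cycle type $\mu$.
\begin{enumerate}[(a)]
\item We have $\mathcal B_v(R)\neq\emptyset$ if and only if $R$ admits $\mu$.
\item If this holds and $k$ is algebraically closed of characteristic $0$, then $\dim\mathcal B_v(R)=\ell(v)+n(R)$.
\end{enumerate}
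\end{lemma}

\begin{proof}
First let $v$ be a Coxeter element. All Coxeter elements are related by cyclic shifts of reduced words, and these induce isomorphisms between the varieties $\mathcal B_v(R)$. For a suitable Coxeter element, $\mathcal B_v(R)$ consists of the flags formed by the spaces $\langle a,Za,\dotsc,Z^{i-1}a\rangle$, where $a$ generates $R$, cf.\ \cite[1.6 and 2.2]{DL76}. So $\mathcal B_v(R)$ is the set of generating lines in $R$.

In general, the cycles of $v$ are intervals. A point of $\mathcal B_v(R)$ is therefore a filtration with cyclic quotients of dimensions $\mu_i$, in a fixed order, together with a generating line in each quotient. This proves (a).

For (b), the lines contribute $\sum(\mu_i-1)=\ell(v)$ to the dimension. The variety of filtrations is a finite disjoint union of products of the corresponding varieties for the primary parts. For a primary part of type $e$, these varieties are defined over $\mathbb Z$, and their points over finite fields are counted by Hall polynomials $g^e_{(m_1),\dotsc,(m_r)}$. Such a polynomial is zero or has degree $\sum(j-1)e_j$ by \cite[II, (4.3)]{Mac95}.
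\end{proof}

\subsection{Adapted chains}

Fix $\lambda=c/d$ in lowest terms, with $d>0$. Give $aT^i\in F[T^{\pm1}]$ the weight $d\val(a)+ci$. The associated graded ring is $k[\varepsilon^{\pm1},T^{\pm1}]$, and its part of degree zero is $k[Z^{\pm1}]$ with $Z=\varepsilon^{-c}T^d$.

Let $f\in F[T]$ be monic with all roots of valuation $\lambda$. Then $\deg f=dm$ for an integer $m$, and the initial form of $f$ is $\varepsilon^{cm}\bar f(Z)$, where $\bar f$ is monic of degree $m$ and $\bar f(0)\neq0$. This is the \emph{residual polynomial} of Ore \cite{Ore28}. It is multiplicative in $f$.

\begin{definition}\label{def:res}
Let $f_{\lambda,1},f_{\lambda,2},\dotsc$ be the invariant factors of $\gamma_\lambda$. The \emph{residual module} of $\gamma$ at $\lambda$ is
\[
R_\lambda(\gamma):=\bigoplus_jk[Z]/(\bar f_{\lambda,j}).
\]
\end{definition}

Its invariant factors are the $\bar f_{\lambda,j}$, and their degrees form the partition $\pi(\gamma)_\lambda$.

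For the rest of this section, assume that $V=V_\lambda$ and write $n=dm$. An \emph{adapted chain} is a decreasing sequence of lattices $\Lambda=(\Lambda_j)_{j\in\mathbb Z}$ with
\[
\varepsilon\Lambda_j=\Lambda_{j+d},\qquad\gamma\Lambda_j=\Lambda_{j+c}.
\]
Since $c$ and $d$ are coprime, each $\gr_j\Lambda=\Lambda_j/\Lambda_{j+1}$ has dimension $m$. We put $R(\Lambda):=\gr_0\Lambda$, with $Z$ acting by $\varepsilon^{-c}\gamma^d$.

\begin{proposition}\label{prop:max}\leavevmode
\begin{enumerate}[(a)]
\item There is an adapted chain $\Lambda^{\max}$ with $R(\Lambda^{\max})\cong R_\lambda(\gamma)$.
\item Every adapted chain $\Lambda$ satisfies $R(\Lambda)\preceq R_\lambda(\gamma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Taking direct sums, we may assume that $V=F[T^{\pm1}]/(f)$ and $\gamma=T$. Let $\Lambda_j$ be the image of the elements of weight at least $j$. The leading and the constant term of $f$ both occur in its initial form. So division with remainder does not decrease weights, and $\Lambda_j$ is the lattice spanned by the monomials $aT^i$ of weight at least $j$ with $0\leq i<n$. This chain is adapted, and $\gr_0\Lambda=k[Z^{\pm1}]/(\bar f)$.

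(b) The graded $k[\varepsilon^{\pm1}]$-module $\bigoplus_j\gr_j\Lambda$ is free. Lift a homogeneous basis to $V$ and compute $\det(T-\gamma)$ in this basis. Its initial form is
\[
\det(T-\gr\gamma)=\varepsilon^{cm}\det\bigl(\varepsilon^{-c}T^d-Z\mid R(\Lambda)\bigr),
\]
because $\gr\gamma$ permutes the degrees modulo $d$ cyclically. Hence the characteristic polynomial of $R(\Lambda)$ is the residual polynomial of that of $\gamma$. In particular, $e_P(R(\Lambda))$ and $e_P(R_\lambda(\gamma))$ have the same size.

Fix $P$ and $r\geq1$. Choose generators of the $r$ largest cyclic summands of the $P$-primary part of $R(\Lambda)$. Lift them to $\Lambda_0$, and let $U\subseteq V$ be the $F[\gamma]$-module generated by these lifts. As $U$ is generated by $r$ elements, its characteristic polynomial divides $f_{\lambda,1}\cdots f_{\lambda,r}$. The chain $\Lambda\cap U$ is adapted, and $R(\Lambda\cap U)$ is a submodule of $R(\Lambda)$ containing the chosen summands. By the first paragraph, its characteristic polynomial divides $\bar f_{\lambda,1}\cdots\bar f_{\lambda,r}$. Therefore
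\[
\sum_{j\leq r}e_P(R(\Lambda))_j\leq\sum_{j\leq r}e_P(R_\lambda(\gamma))_j.\qedhere
\]
\end{proof}

\section{Nonemptiness}\label{sec:nonempty}

\subsection{The reduction method}

Reindexing chains identifies $Y_w(\gamma)$ with $Y_{\tau w\tau^{-1}}(\gamma)$. The remaining nontrivial steps $\to$ arise from a pair $(s,z)$ with
\begin{equation}\label{eq:four}
\ell(szs)=\ell(z)+2.
\end{equation}
They either exchange $sz$ and $zs$, or lead from $szs$ to $z$. We recall the argument of \cite{DL76,GH10} in order to see that it needs no assumption on $\gamma$ or $k$.

\begin{lemma}\label{lem:DL}
Assume \eqref{eq:four}. Then $Y_{sz}(\gamma)$ and $Y_{zs}(\gamma)$ are in bijection. Moreover, $Y_{szs}(\gamma)$ is nonempty if and only if $Y_{sz}(\gamma)$ or $Y_z(\gamma)$ is nonempty.
\end{lemma}

\begin{proof}
Let $p\cong\mathbb P^1(k)$ be an $s$-panel of $\Fl(V)$ meeting one of the four sets. Choose $a,a'\in p$ with $\inv(a,\gamma a')=z$. By \eqref{eq:four}, every $y\in p$ satisfies
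\[
\inv(y,\gamma y)=s^{i}zs^{i'},\qquad i,i'\in\{0,1\},
\]
where $i=0$ exactly for $y=a$ and $i'=0$ exactly for $y=a'$. If $a=a'$, this point lies in $Y_z(\gamma)$. Otherwise, $a\in Y_{zs}(\gamma)$ and $a'\in Y_{sz}(\gamma)$. All other points of $p$ lie in $Y_{szs}(\gamma)$, and there is at least one since $\#p\geq3$.
\end{proof}

\subsection{Elements of minimal length}\label{sec:minimal}

Let $w=ux$ and $J$ be as in Theorem~\ref{thm:HN}~(a), and let $\kappa$ be the type of $w$. The orbits of $W_J$ on $\mathbb Z$ are finite intervals, which we call \emph{blocks}. They are permuted by $x$. Let $\mathbb Z_\lambda\subseteq\mathbb Z$ be the set of integers of slope $\lambda$ for $x$, and put $n_\lambda=\#(\mathbb Z_\lambda/n\mathbb Z)$. Choose $N\geq1$ such that
\[
x^N(i)=i+nN\lambda\qquad\text{for all }\lambda\text{ and }i\in\mathbb Z_\lambda.
\]
All powers of $x$ map blocks to blocks, so each block lies in a single $\mathbb Z_\lambda$. In particular, $w$ preserves $\mathbb Z_\lambda$. Enumerating this set increasingly, we regard $w_\lambda:=w|_{\mathbb Z_\lambda}$ as an element of the Iwahori-Weyl group of $\GL_{n_\lambda}$.

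The next lemma is a Hodge-Newton decomposition in the spirit of \cite{GHKR10,KV12}.

\begin{lemma}\label{lem:HNdec}
If $Y_w(\gamma)\neq\emptyset$, then $\dim V_\lambda=n_\lambda$ for all $\lambda$. If these equalities hold, then forming direct sums of chains, with the jumps in $V_\lambda$ placed at $\mathbb Z_\lambda$, gives a bijection
\[
\prod_\lambda Y_{w_\lambda}(\gamma_\lambda)\xrightarrow{\sim}Y_w(\gamma).
\]
\end{lemma}

\begin{proof}
We have to show that every $y\in Y_w(\gamma)$ splits along the slope decomposition with the indicated jumps. Let $\mathcal P$ be the parahoric subgroup of type $J$ containing the stabilizer of $y$. It is the isometry group of a norm on $V$ whose graded pieces correspond to the blocks. Since $x$ is straight and normalizes $J$, we have $\gamma^N\in\mathcal Px^N\mathcal P$. Hence there is an orthogonal basis $(e_i)$, indexed compatibly with the blocks, such that
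\[
\gamma^N=pD,\qquad p\in\mathcal P,\qquad De_i=\varepsilon^{N\lambda}e_i\quad(i\in\mathbb Z_\lambda).
\]

Fix $\lambda_0\in\mathbb R$. Let $V'$ and $V''$ be spanned by the $e_i$ of slope $\leq\lambda_0$ and $>\lambda_0$, respectively. Put $r'=|\varepsilon|^{N\lambda_0}$. There is $r''<r'$ such that $\|Da\|\geq r'\|a\|$ on $V'$ and $\|Da\|\leq r''\|a\|$ on $V''$. Each graded piece of the norm belongs entirely to $V'$ or to $V''$. So with respect to $V=V'\oplus V''$, the diagonal components of $p$ are isometries and the other two have norm less than $1$.

Consider the complete metric space of graphs of maps $A:V'\to V''$ with $\|A\|<1$. On it, $p$ acts isometrically and $D$ is a contraction. Thus $\gamma^N$ fixes such a graph $U'$, and $\|\gamma^Na\|\geq r'\|a\|$ on $U'$. Similarly, $\gamma^{-N}$ fixes the graph $U''$ of a map $V''\to V'$ of norm less than $1$, and $\|\gamma^Na\|\leq r''\|a\|$ on $U''$. It follows that
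\[
U'=\bigoplus_{\lambda\leq\lambda_0}V_\lambda,\qquad U''=\bigoplus_{\lambda>\lambda_0}V_\lambda.
\]
These spaces are orthogonal and have the same graded pieces as $V'$ and $V''$. Hence the partial chain of type $J$ underlying $y$ splits along $U'\oplus U''$ with the expected jumps. So does every refinement of it, including $y$. As $\lambda_0$ was arbitrary, the lemma follows.
\end{proof}

We now fix $\lambda=c/d$ and describe $Y_{w_\lambda}(\gamma_\lambda)$. By straightness, every inversion of $x$ is an inversion of $x^N$. So $x$ is increasing on $\mathbb Z_\lambda$. Therefore $n_\lambda=dm$ for an integer $m$, and $x$ acts on $\mathbb Z_\lambda\cong\mathbb Z$ by $i\mapsto i+cm$.

The partition into blocks is invariant under translation by $cm$ and by $dm$, hence by $m$. We choose the enumeration such that it refines the partition into the intervals $[jm,(j+1)m)$. The corresponding factor of $W_J$ is then $W_0^d$ for a standard parabolic subgroup $W_0\subseteq S_m$. Write $(u_j)_{j\in\mathbb Z/d}$ for the component of $u$ in this factor, and put
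\[
v_\lambda:=u_0u_{-c}\cdots u_{-(d-1)c}\in W_0.
\]
Computing $w_\lambda^d$ shows that $v_\lambda$ has cycle type $\kappa_\lambda$.

Conjugating $w$ by $W_0^d$, we can replace $(u_j)$ by $(v,1,\dotsc,1)$ for any $W_0$-conjugate $v$ of $v_\lambda$. Since $w$ has minimal length, the product defining $v_\lambda$ is length additive and $v_\lambda$ has minimal length in its class in $W_0$. So $v_\lambda$ is a product of distinct simple reflections, and $\ell(u)=\sum_\lambda\ell(v_\lambda)$.

\begin{lemma}\label{lem:isoclinic}
Assume $\dim V_\lambda=n_\lambda$. The map $(L_i)\mapsto(L_{jm})_{j}$ sends $Y_{w_\lambda}(\gamma_\lambda)$ to the set of adapted chains in $V_\lambda$. Its fibre over $\Lambda$ is isomorphic to $\mathcal B_{v_\lambda}(R(\Lambda))$.
\end{lemma}

\begin{proof}
By the description of $w_\lambda$, a point of $Y_{w_\lambda}(\gamma_\lambda)$ is an adapted chain $\Lambda$ together with complete flags $\mathcal F_j$ in $\gr_j\Lambda$ such that $\mathcal F_{j+d}=\varepsilon\mathcal F_j$ and $\inv(\mathcal F_j,\gamma\mathcal F_{j-c})=u_j$. Equivalently, we are given flags
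\[
\mathcal F_0,\quad\gamma\mathcal F_{-c},\quad\dotsc,\quad\gamma^d\mathcal F_{-dc}=Z\mathcal F_0
\]
in $R(\Lambda)$ with consecutive relative positions $u_0,u_{-c},\dotsc$. By length additivity, such a sequence is determined by $\mathcal F_0$, and it exists if and only if $\mathcal F_0\in\mathcal B_{v_\lambda}(R(\Lambda))$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:A} and \ref{thm:B}}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The class polynomials have nonnegative coefficients. By Lemma~\ref{lem:DL} and Theorem~\ref{thm:HN}~(c), both sides of the asserted equivalence therefore obey the same recursion. By induction on the length, we may assume that $w=ux$ is as in Section~\ref{sec:minimal}, of type $\kappa$.

Lemmas~\ref{lem:HNdec}, \ref{lem:isoclinic} and \ref{lem:finite}~(a) show that $Y_w(\gamma)\neq\emptyset$ if and only if every $V_\lambda$ contains an adapted chain $\Lambda$ such that $R(\Lambda)$ admits $\kappa_\lambda$. By Proposition~\ref{prop:max} and Lemma~\ref{lem:cyclic}~(a), this holds if and only if every $R_\lambda(\gamma)$ admits $\kappa_\lambda$.
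\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For algebraically closed $k$, we have $\sum_Pe_P(R_\lambda(\gamma))=\pi(\gamma)_\lambda$. So (a) follows from Theorem~\ref{thm:B} and Lemma~\ref{lem:cyclic}~(b). This also gives one implication in (b). For the other one, let $w$ have minimal length in the class $\pi(\gamma)$. By (a), the double coset $IwI$ meets the class of $\gamma$, and it meets the class of $\gamma'$ only if $\pi(\gamma)\leq\pi(\gamma')$.
\end{proof}

\section{Dimensions}\label{sec:dim}

In this section, $F=k(\!(\varepsilon)\!)$ with $k$ algebraically closed of characteristic $0$. Subvarieties of affine flag varieties are understood to be irreducible, reduced, locally closed and of finite type.

\subsection{Dimension modulo the centralizer}

Let $\mathfrak g=\End_F(V)$, and let $\mathfrak z\subseteq\mathfrak g$ be the centralizer of $\gamma$. For a complete or partial lattice chain $y$, let $\mathfrak p_y\subset\mathfrak g$ be the order stabilizing it, with Jacobson radical $\mathfrak p_y^+$. The tangent space of the affine flag variety at $y$ is $\mathfrak g/\mathfrak p_y$.

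We call a $k$-subspace of a finite-dimensional $F$-vector space a \emph{$k$-lattice} if it lies between two $\mathcal O$-lattices. The relative dimension of two $k$-lattices is
\[
[A:B]:=\dim A/(A\cap B)-\dim B/(A\cap B).
\]
We fix a $k$-lattice $A_0\subseteq\mathfrak g/\mathfrak z$.

\begin{definition}\label{def:dim}
Let $S$ be a subvariety of a partial affine flag variety and $y\in S$ a smooth point. Let $\widetilde T_yS\subset\mathfrak g$ be the preimage of the tangent space $T_yS$, and let $A_y(S)$ be its image in $\mathfrak g/\mathfrak z$. We put
\[
\delta(S):=[A_y(S):A_0]\quad\text{for general }y\in S,\qquad
\dim_\gamma Y_w(\gamma):=\sup_{S\subseteq Y_w(\gamma)}\delta(S).
\]
\end{definition}

The function $y\mapsto[A_y(S):A_0]$ is constructible, so its general value is defined. Changing $A_0$ shifts all values by the same constant.

\begin{remark}\label{rem:dim}\leavevmode
\begin{enumerate}[(a)]
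\item For $S\subseteq\Fl(V)$ and a base point $y_0$, we have, up to a constant,
\[
\delta(S)=\dim\frac{\widetilde T_yS+\mathfrak z}{\mathfrak p_y+\mathfrak z}-[\mathfrak z\cap\mathfrak p_y:\mathfrak z\cap\mathfrak p_{y_0}].
\]
The first term is the number of moduli of the pairs $(y,\gamma)$, measured by the Kodaira-Spencer map. The second one is the relative dimension of their automorphism groups.
\item Let $H\subseteq\GL(V)$ be the centralizer of an \'etale subalgebra of $F[\gamma]$, with Lie algebra $\mathfrak h\supseteq\mathfrak z$. For subvarieties of a fixed $H$-orbit, $\delta$ may be computed in $\mathfrak h/\mathfrak z$, up to a constant. Indeed, the intersection of $A_y(S)$ with $\mathfrak h/\mathfrak z$ is the analogous space for $H$. Its image in $\mathfrak g/\mathfrak h$ is that of $\mathfrak p_y$. The relative dimension of this image is independent of $y$, because $H$ acts on $\mathfrak g/\mathfrak h$ with determinant $1$.
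\end{enumerate}
\end{remark}

\begin{lemma}\label{lem:DLdim}
Assume \eqref{eq:four}. Then $\dim_\gamma Y_{sz}(\gamma)=\dim_\gamma Y_{zs}(\gamma)$ and
\[
\dim_\gamma Y_{szs}(\gamma)=1+\max\bigl(\dim_\gamma Y_{sz}(\gamma),\dim_\gamma Y_z(\gamma)\bigr).
\]
\end{lemma}

\begin{proof}
Let $S$ be a subvariety of one of the four varieties, and let $S'$ be a dense open part of its image in the variety of $s$-panels. For general $y\in S$ with image $y'$, generic smoothness gives $\widetilde T_{y'}S'=\widetilde T_yS+\mathfrak p_{y'}$. Thus $\delta(S)\leq\delta(S')$, with equality if $S$ is open in the preimage of $S'$. By the proof of Lemma~\ref{lem:DL}, it remains to show that $\delta(S)=\delta(S')-1$ if $S\subseteq Y_{z'}(\gamma)$ with $z'\in\{z,sz,zs\}$.

The relative position of $y$ and $\gamma y$ is constant on $S$. Therefore every $\xi\in\widetilde T_yS+\mathfrak z$ satisfies
\begin{equation}\label{eq:tangent}
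\xi-\gamma\xi\gamma^{-1}\in\mathfrak p_y+\mathfrak p_{\gamma y}.
\end{equation}
Choose an apartment containing $y$ and $\gamma y$. Let $\alpha,\alpha'$ be their simple affine roots of type $s$. They are distinct because $sz'\neq z's$. Since $sz'>z'$ or $z's>z'$, one of them is positive on both alcoves. The root space of its negative does not occur in $\mathfrak p_y+\mathfrak p_{\gamma y}$.

For $\xi\in\mathfrak p_{y'}\setminus\mathfrak p_y$, the element $\xi-\gamma\xi\gamma^{-1}$ is congruent modulo $\mathfrak p_y+\mathfrak p_{\gamma y}$ to a sum of nonzero root vectors for $-\alpha$ and $-\alpha'$. So \eqref{eq:tangent} fails for such $\xi$. Hence $(\widetilde T_yS+\mathfrak z)\cap\mathfrak p_{y'}=\mathfrak p_y$, as required.
\end{proof}

\subsection{Families of adapted chains}

The next two results are stated for $V=V_\lambda$. They hold with the same proofs for a finite product of such situations, where $n(R)$ and all dimensions are summed over the factors.

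By Proposition~\ref{prop:max}~(b), only finitely many isomorphism classes occur among the $R(\Lambda)$. After shrinking any given subvariety $S'$ of adapted chains, we may thus assume that $R(\Lambda)$ is isomorphic to a fixed module $R(S')$ for all $\Lambda\in S'$. We do so from now on.

\begin{lemma}\label{lem:fibre}
In the situation of Lemma~\ref{lem:isoclinic}, let $S'$ be a subvariety of adapted chains with $\mathcal B_{v_\lambda}(R(S'))\neq\emptyset$. The maximum of $\delta(S)$ over the subvarieties $S\subseteq Y_{w_\lambda}(\gamma)$ dominating $S'$ is
\[
\delta(S')+n(R(S'))+\ell(v_\lambda)-d\binom m2.
\]
\end{lemma}

\begin{proof}
Fix $\Lambda^0\in S'$. Since orbit maps are smooth, we can write $\Lambda=g(\Lambda)\Lambda^0$ \'etale locally on $S'$ in such a way that $g^{-1}\gamma g$ induces a constant map on $\gr\Lambda^0$. This identifies the preimage of $S'$ with $S'\times\Phi$. Here $\Phi\cong\mathcal B_{v_\lambda}(R(S'))$ lies in the product of $d$ flag varieties of $\GL_m$. It is stable under the centralizer of $\gr\gamma$ in $\GL_m^d$, which is the connected group $\Aut R(S')$.

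At a general point $\Lambda$, let $U\subseteq\mathfrak g$ be the sum of $\mathfrak z$, of $\mathfrak p_\Lambda^+$ and of the space of derivatives $(\partial g)g^{-1}$ along $S'$. Then $\widetilde T_\Lambda S'+\mathfrak z=U+\mathfrak p_\Lambda$. By the choice of $g$, every $\xi\in U$ satisfies $\xi-\gamma\xi\gamma^{-1}\in\mathfrak p_\Lambda^+$. So the image of $U\cap\mathfrak p_\Lambda$ in $\mathfrak p_\Lambda/\mathfrak p_\Lambda^+$ lies in the Lie algebra of the above centralizer.

Decompose $\Phi$ into finitely many smooth irreducible strata stable under this centralizer. Let $\Phi_1$ be one of them, and let $B\subseteq\mathfrak p_\Lambda$ be the preimage of its tangent space at any point. Then $B\supseteq U\cap\mathfrak p_\Lambda$, and at this point we have $\widetilde T(S'\times\Phi_1)+\mathfrak z=U+B$. Consequently,
\[
\delta(S')-\delta(S'\times\Phi_1)=[U+\mathfrak p_\Lambda:U+B]=[\mathfrak p_\Lambda:B]=d\binom m2-\dim\Phi_1.
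\]
As the point of $\Phi_1$ was arbitrary, every subvariety of $S'\times\Phi_1$ dominating $S'$ has at most the same value of $\delta$. Now apply Lemma~\ref{lem:finite}~(b).
\end{proof}

\subsection{A Lagrangian bound}

The main step is the following inequality. It is an affine analogue of the fact that a nilpotent orbit meets the nilradical of a Borel subalgebra in a Lagrangian subvariety \cite[Section~3.3]{CG97}. Compare also Laumon's theorem on the global nilpotent cone \cite{Lau88}. We obtain isotropy from the classical fact that regular forms on a smooth projective variety in characteristic $0$ are closed.

\begin{proposition}\label{prop:lagr}
For every subvariety $S'$ of adapted chains,
\[
\delta(S')+n(R(S'))\leq\delta(\{\Lambda^{\max}\})+n(R_\lambda(\gamma)).
\]
\end{proposition}

\begin{proof}
We first pass to a topologically nilpotent element. Put $Z=\varepsilon^{-c}\gamma^d$. By Hensel's lemma, $Z$ has a $d$-th root $Z_1$ in the finite $\mathcal O$-algebra $\mathcal O[Z]$. Choose integers $a,b$ with $ad+bc=1$ and put $\varpi=\varepsilon^a\gamma^bZ_1^{-b}$. Then
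\[
\varpi^d=\varepsilon,\qquad\gamma=\varpi^cZ_1.
\]
So $E=k(\!(\varpi)\!)$ is a subfield of $F[\gamma]=E[Z]$. The adapted chains are exactly the chains $(\varpi^j\Lambda_0)$ for $Z$-stable $\mathcal O_E$-lattices $\Lambda_0$.

Write $Z=Z_s+X$, where $Z_s$ is a $k$-linear combination of idempotents of $\mathcal O[Z]$ and $X$ is topologically nilpotent. Let $H$ be the centralizer of $E[Z_s]$. It is a product of general linear groups over $E$, and $\mathfrak z$ is the centralizer of $X$ in $\mathfrak h$. Adapted chains are now the $X$-stable points of the affine Grassmannian of $H$. By Remark~\ref{rem:dim}~(b), we may form all orders and tangent spaces in $\mathfrak h$ for the rest of the proof.

Let $\mathcal Y$ be the set of $X$-stable points of the affine flag variety of $H$. Thus $X\in\mathfrak p_y^+$ for all $y\in\mathcal Y$. Let $M$ be the number of positive roots of $H$. Applying Lemma~\ref{lem:fibre} over $E$ to the element $1+X$ and to $w=1$, we get
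\begin{equation}\label{eq:iwahori}
\max_{S\subseteq\mathcal Y\text{ dominating }S'}\delta(S)=\delta(S')+n(R(S'))-M.
\end{equation}

For $\xi,\eta\in\mathfrak h$, let $(\xi,\eta)\in k$ be the constant term of $\tr_E(\xi\eta)\in k(\!(\varpi)\!)$. The orthogonal complement of $\mathfrak p_y$ is $\mathfrak p_y^+$. The formula
\[
\omega(\xi,\eta):=(X,[\xi,\eta])=([X,\xi],\eta)
\]
defines a nondegenerate alternating form on $\mathfrak h/\mathfrak z$.

We claim that $A_y(S)$ is isotropic for every subvariety $S\subseteq\mathcal Y$ and general $y\in S$. The closure of $S$ is projective and contained in $\mathcal Y$. Let $\widehat S$ be a projective resolution of it. Locally on $\widehat S$, write $y=g(y)y_0$ and consider the regular $1$-form
\[
\theta:=(X,\mathrm dg\cdot g^{-1}).
\]
It is independent of the choice of $g$ because $X$ is orthogonal to $\mathfrak p_y$. So it is a global regular form on $\widehat S$, and hence closed. By the Maurer-Cartan equation, $\omega$ vanishes on any two derivatives $\xi=(\partial g)g^{-1}$. Moreover, differentiating $g^{-1}Xg\in\mathfrak p_{y_0}^+$ gives $[X,\xi]\in\mathfrak p_y^+$ for such $\xi$. The same inclusion holds for $\xi\in\mathfrak p_y$. Thus $\omega(\widetilde T_yS,\mathfrak p_y)=0$, and the claim follows.

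Next, we show that some $S$ over $\Lambda^{\max}$ yields a Lagrangian $k$-lattice. Let $\mathfrak k\subset\mathfrak h$ be the order of $\Lambda^{\max}$, and let $K$ be its image in $\mathfrak h/\mathfrak z$. The usual formula for centralizers in terms of invariant factors gives
\[
\dim_E\mathfrak z=\frac1d\sum_j(2j-1)\deg f_{\lambda,j}=\sum_j(2j-1)\deg\bar f_{\lambda,j}=\dim_k\End_{k[Z]}R_\lambda(\gamma).
\]
So the rank of $\operatorname{ad}X$ on $\mathfrak k$ does not drop modulo $\varpi$. Therefore $\tr_E(X[\xi,\eta])$ is a perfect $\mathcal O_E$-valued pairing on $K$. This means
\[
K^\perp=\varpi K,\qquad\dim K/\varpi K=2\bigl(M-n(R_\lambda(\gamma))\bigr).
\]
Choose $S$ attaining the maximum in \eqref{eq:iwahori} for $S'=\{\Lambda^{\max}\}$, and let $A_1=A_y(S)$ for general $y$. Then $\varpi K\subseteq A_1\subseteq K$ and $[K:A_1]=M-n(R_\lambda(\gamma))$. Since $A_1$ is isotropic, we conclude that $A_1=A_1^\perp$.

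Finally, every isotropic $k$-lattice $A$ satisfies
\[
[A:A_1]\leq[A^\perp:A_1^\perp]=-[A:A_1].
\]
Hence $[A:A_1]\leq0$. Together with the claim and \eqref{eq:iwahori}, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
First let $w=ux$ be as in Section~\ref{sec:minimal}, with $Y_w(\gamma)\neq\emptyset$. By Lemma~\ref{lem:HNdec} and Remark~\ref{rem:dim}~(b), we can compute dimensions in $\prod\GL(V_\lambda)$. Lemma~\ref{lem:fibre} gives
\[
\dim_\gamma Y_{ux}(\gamma)=C+\ell(u)+\sup_{S'}\bigl(\delta(S')+n(R(S'))\bigr).
\]
Here, $S'$ runs over those subvarieties of tuples of adapted chains over which $Y_{ux}(\gamma)$ has nonempty fibres. Using the same enumerations of the sets $\mathbb Z_\lambda$, we obtain this formula for $u=1$ with the same constant $C$.

By Proposition~\ref{prop:max} and Lemmas~\ref{lem:cyclic}~(a) and \ref{lem:finite}~(a), both $Y_{ux}(\gamma)$ and $Y_x(\gamma)$ have a nonempty fibre over the tuple of the chains $\Lambda^{\max}$. By Proposition~\ref{prop:lagr}, both suprema are attained at this point. In particular, they are finite and
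\[
\dim_\gamma Y_{ux}(\gamma)=\dim_\gamma Y_x(\gamma)+\ell(u).
\]

The straight element $x$ has Newton point $\nu(\gamma)$. Its type has only parts equal to $1$, so its conjugacy class is determined by $\nu(\gamma)$. By Theorem~\ref{thm:HN}~(b) and Lemma~\ref{lem:DLdim}, the number $C_\gamma:=\dim_\gamma Y_x(\gamma)$ depends only on $\gamma$. Since $\ell(u)=\ell(w)-\langle\nu(\gamma),2\rho\rangle$, the theorem holds for $w=ux$.

For general $w$, let $\Delta(w)$ denote the right-hand side of the asserted formula, with $\max\emptyset=-\infty$. By Theorem~\ref{thm:HN}~(c), it is unchanged by steps preserving the length, and \eqref{eq:four} implies
\[
\Delta(szs)=1+\max\bigl(\Delta(sz),\Delta(z)\bigr).
\]
This is the recursion of Lemma~\ref{lem:DLdim}. By Theorem~\ref{thm:A}, we have $\Delta(w)=-\infty$ exactly if $Y_w(\gamma)=\emptyset$. Induction on $\ell(w)$ completes the proof.
\end{proof}

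\begin{example}
Let $n=4$, and let $\gamma$ have the single slope $1/2$. Then $\pi(\gamma)_{1/2}$ is $(2)$ if $\gamma$ is regular, and $(1,1)$ otherwise, for instance if $\gamma^2=\varepsilon$. The elements $s_1\tau^2$ and $\tau^2$ have minimal length in the classes $(2)$ and $(1,1)$, respectively. So $Is_1\tau^2I$ contains only regular elements.

For $w=s_1\tau^2s_1$, we get $f_{w,(2)}=t$ and $f_{w,(1,1)}=1$. Hence $IwI$ meets every class of slope $1/2$. We have $\dim_\gamma Y_w(\gamma)=C_\gamma+2$ for regular $\gamma$, and $\dim_\gamma Y_w(\gamma)=C_\gamma+1$ otherwise. Thus the dimension formula of the regular case can fail for singular elements even when $Y_w(\gamma)$ is nonempty.
\end{example}

\end{document}
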